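# Best-Case Trace-Distance Exponents of Quantum Privacy Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace-distance error and strong converse exponents of privacy amplification against quantum side information are known for randomly drawn hash functions. In this paper, we ask whether a hash function designed for the source can do better. We study the sources produced by Pauli attacks, as in the BB84 and six-state protocols, and optimize over all hash functions, linear or not. We determine the reliability function above a critical rate for every such source. For qubit attacks, we also determine it at rate zero, and we determine the strong converse exponent at every rate. The last result rests on a new monotonicity property of the Petz conditional entropy, and shows that two-universal hashing is optimal. We then prove that this optimality is not a general phenomenon. For a correlated two-qubit attack, the optimal strong converse exponent is given by the sandwiched entropy on an interval starting at the conditional entropy, and every two-universal family is strictly worse. Finally, we exhibit two sources whose conditional entropies agree for every divergence that obeys data processing, but whose optimal exponents differ. Hence no formula in these entropies can cover all sources.

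## I. Introduction

Privacy amplification compresses a partly secret string into a key that is nearly uniform and independent of an adversary. Below the conditional entropy the error decays exponentially, at a speed called the reliability function. Above it the error tends to one, at a speed called the strong converse exponent.

Li, Li and Yu [1] found the strong converse exponent for classical sources under Rényi divergence, optimized over all hash functions. Their answer involves the two-parameter conditional entropy of [2], and their converse uses the fact that hashing cannot increase this entropy. With quantum side information, optimal exponents are known for the purified distance and relative entropy at high rates [3], and for fidelity and sandwiched Rényi criteria in the strong converse regime [4], [5].

The standard criterion in cryptography is the trace distance, for which less is known. Dupuis [6] gave an achievable error exponent. Strong converse bounds were obtained by Salzmann and Datta [7], Shen, Gao and Cheng [8], and Regula and Tomamichel [9]. Recently, Cheng, Gao, Li and Qiu [10] and Regula and Cheng [11] showed that Dupuis's exponent is exact for sufficiently random hash families. They also showed that two-universal families have a strong converse exponent given by the Petz entropy. These are statements about prescribed ensembles. They do not determine the *best-case* error, that is, the error of the best hash function for a given source.

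### A. Our Contributions

1. We determine the best-case reliability function of every Pauli source above a critical rate, where it equals Dupuis's exponent. This gives the optimal exponent of BB84 against collective attacks. For qubit attacks, we also find the exact exponent for every fixed key length and at rate zero.

2. We prove that hashing cannot increase the Petz conditional entropy of a qubit Pauli source. As a result, no hash function has a better strong converse exponent than two-universal hashing, at any rate.

3. We show that the best-case strong converse exponent is not given by the Petz formula in general. For a two-qubit source we compute it exactly and obtain the sandwiched formula. We further show that the conditional entropies of a source do not determine it.

To our knowledge, these are the first exact best-case trace-distance exponents for non-commuting side information. They do not solve the problem completely. We give no formula for general sources, and the reliability function of Pauli sources remains undetermined between rate zero and the critical rate.

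Several ingredients come from earlier work. The duality between linear hashing and phase-error correction is well known [12], [13]. Our zero-rate argument follows the Plotkin bound as used by Shannon, Gallager and Berlekamp [14], with a Fourier count due to Friedman [15]. Mosonyi, Szilágyi and Weiner [16] observed that a sum of states can be exponentially harder to distinguish than its terms, and a related effect drives our counterexamples.

### B. Organization

Section II fixes the notation and recalls the known exponents. Section III studies the conditional entropies of Pauli sources. Sections IV and V treat the reliability function and the strong converse exponent, respectively. Section VI concludes the paper.

**Summary**

| Source | Rates | Best-case exponent |
|---|---|---|
| Every Pauli source | $R_{\rm cr}\le R<H(X\vert E)$ | Dupuis's exponent (Theorem 4) |
| Qubit Pauli source | $R\downarrow0$ | $\frac12\log\frac1B$ (Theorem 5) |
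| Qubit Pauli source | $R>H(X\vert E)$ | Petz formula (Theorem 8) |
| A two-qubit Pauli source | $H(X\vert E)<R\le\frac12$ | Sandwiched formula (Theorem 9) |
| General sources | $R>H(X\vert E)$ | Not determined by the entropies (Theorem 10) |

## II. Notation and Preliminaries

### A. Basic Notation

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are to base 2. We write $h$ and $d(\cdot\|\cdot)$ for the binary entropy and binary relative entropy, $h_\alpha$ for the binary Rényi entropy, and $|c|$ for the Hamming weight. The projector onto a unit vector $|\psi\rangle$ is denoted by $\psi$. For a distribution $P$ on $\mathbb Z_q^k$, put $\zeta=e^{2\pi i/q}$ and $\widehat P(y)=\sum_vP(v)\zeta^{v\cdot y}$.

### B. Rényi Conditional Entropies

The two-parameter conditional entropy [1], [2] of a distribution $P_{UV}$ is
$$
\widetilde H_{\alpha,\beta}(V|U)=\frac{\alpha}{\beta(1-\alpha)}\log\sum_uP_U(u)\Big(\sum_vP_{V|U}(v|u)^\alpha\Big)^{\beta/\alpha}.
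$$
When $U$ is trivial, it is the Rényi entropy $H_\alpha(V)$. For a classical-quantum state $\rho_{XE}=\sum_xP_X(x)|x\rangle\langle x|\otimes\rho^x$, the optimized sandwiched entropy and the Petz entropy are
$$
H^*_\alpha(X|E)=\max_{\omega_E}\frac1{1-\alpha}\log\operatorname{Tr}\Big(\omega_E^{\frac{1-\alpha}{2\alpha}}\rho_{XE}\,\omega_E^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha,
\qquad
\bar H_s(X|E)=\frac1{1-s}\log\operatorname{Tr}\rho_{XE}^s\,\rho_E^{1-s}.
$$

### C. Privacy Amplification

For a function $f:\mathcal X^n\to\{1,\dots,M\}$, let
$$
S_z=f^{-1}(z),\qquad \rho_z=\sum_{x\in S_z}P_X^{\times n}(x)\,\rho^{x_1}\otimes\cdots\otimes\rho^{x_n},\qquad \sigma=\rho_E^{\otimes n}.
$$
The error of $f$ is
$$
\Delta(f)=\frac12\sum_{z=1}^M\Big\|\rho_z-\frac\sigma M\Big\|_1 .
$$
Let $\Delta_n(R)$ be the minimum of $\Delta(f)$ over all $f$ with $M=2^{\lceil nR\rceil}$. A public random seed cannot lower this minimum. We define
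$$
E_{\rm rel}(R)=\lim_{n\to\infty}-\frac1n\log\Delta_n(R),\qquad
E_{\rm sc}(R)=\lim_{n\to\infty}-\frac1n\log\big(1-\Delta_n(R)\big).
$$
An underline or overline indicates the lower or upper limit.

We call a random function *two-universal* if any two distinct inputs collide with probability exactly $1/M$. Random binning and binary Toeplitz hashing are examples. The following results are known.

**Lemma 1.** Let $F_n$ be two-universal, with $\frac1n\log M_n\to R>0$. For every classical-quantum state, the following hold.

1. ([6], [9], [11])
$$\liminf_{n\to\infty}-\frac1n\log\mathbb E\,\Delta(F_n)\ge\sup_{1<\alpha\le2}\frac{\alpha-1}\alpha\big(H^*_\alpha(X|E)-R\big).$$
2. ([10], [11])
$$\lim_{n\to\infty}-\frac1n\log\big(1-\mathbb E\,\Delta(F_n)\big)=\sup_{0<t<1}t\big(R-\bar H_{1-t}(X|E)\big).$$

### D. Pauli Sources

Let $\mathcal X=\mathbb Z_q^k$ and $\kappa=\log|\mathcal X|$. Let $P=P_{UV}$ be a distribution on $\mathcal U\times\mathbb Z_q^k$. The associated *Pauli source* has uniform $X$ and
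$$
\rho^x=\sum_uP_U(u)|u\rangle\langle u|\otimes\psi_{u,x},\qquad
|\psi_{u,x}\rangle=\sum_v\sqrt{P_{V|U}(v|u)}\;\zeta^{v\cdot x}|v\rangle .
$$
This is the adversary's state when the raw key is sent through a Pauli channel with bit error $U$ and phase error $V$, and the adversary holds the environment. The marginal $\rho_E$ is diagonal with entries $P(u,v)$, and $H(X|E)=\kappa-H(V|U)$.

We speak of a *qubit* Pauli source when $q=2$ and $k=1$. The $n$-fold product of a Pauli source is the Pauli source of $P^{\times n}$. We write $N=|\mathcal X|^n$ and keep the letter $P$ for the product distribution.

## III. Rényi Conditional Entropies of Pauli Sources

### A. Relation to the Two-Parameter Entropy

For $\lambda\ge0$, define
$$
a_u=\sum_vP(u,v)^{\frac1{1+\lambda}},\qquad
E_0(\lambda)=\log\sum_ua_u^{1+\lambda}=\lambda\widetilde H_{\frac1{1+\lambda},1}(V|U),
$$
and the distribution $Q_\lambda(u,v)=2^{-E_0(\lambda)}a_u^\lambda P(u,v)^{1/(1+\lambda)}$. The function $E_0$ is Gallager's function, which is convex and analytic. Direct calculation gives
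$$
E_0'(\lambda)=H(V|U)_{Q_\lambda},\qquad D(Q_\lambda\|P)=\lambda E_0'(\lambda)-E_0(\lambda).\tag{1}
$$

**Proposition 2.** For a Pauli source, $\lambda\in(0,\frac12]$ and $t\in(0,1)$,
$$
H^*_{\frac1{1-\lambda}}(X|E)\ge\kappa-\widetilde H_{\frac1{1+\lambda},1}(V|U),\qquad
\bar H_{1-t}(X|E)=\kappa-\widetilde H_{1+t,1+t}(V|U).
$$

*Proof.* Put $\alpha=1/(1-\lambda)$ and take $\omega_E$ diagonal with entries $Q_\lambda$. The $(x,u)$ block of $\omega_E^{-\lambda/2}\rho_{XE}\,\omega_E^{-\lambda/2}$ has rank one, with eigenvalue
$$
2^{-\kappa}\sum_vP(u,v)Q_\lambda(u,v)^{-\lambda}=2^{-\kappa+\lambda E_0(\lambda)}a_u^{1-\lambda^2}.
$$
The $\alpha$-th powers of these eigenvalues sum to $2^{(1-\alpha)\kappa+\alpha E_0(\lambda)}$, which gives the first claim. Since each $\psi_{u,x}$ is a projector,
$$
\operatorname{Tr}\rho_{XE}^{1-t}\rho_E^t=2^{t\kappa}\sum_uP_U(u)\sum_vP_{V|U}(v|u)^{1+t}.
$$
This gives the second claim. ∎

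### B. Monotonicity under Hashing

For a distribution $p$ on $\mathbb Z_q^k$, let $p^{[t]}$ be the distribution proportional to $p^{1+t}$. We say that $p$ is *erasure-ordered* if, for every $t\in(0,1)$, there is a random subgroup $\mathsf D$ of $\mathbb Z_q^k$ such that
$$
\widehat p(y)=\Pr[y\in\mathsf D]\;\widehat{p^{[t]}}(y)\quad\text{for all }y.\tag{2}
$$
Informally, $p$ is obtained from $p^{[t]}$ by re-randomizing a random part of the symbol. A Pauli source is erasure-ordered if every $P_{V|U=u}$ is.

*Every qubit Pauli source is erasure-ordered.* Indeed, for binary $p$ the numbers $\widehat p(1)$ and $\widehat{p^{[t]}}(1)$ have the same sign, and the second is at least as large in modulus. So (2) holds with $\mathsf D$ equal to $\mathbb Z_2$ or $\{0\}$, with suitable probabilities.

The same choice works for any $q$ and $k$ if $p$ is constant on the nonzero symbols and largest at $0$. This covers depolarizing attacks. Moreover, (2) passes to products of distributions, by taking products of independent subgroups.

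The next theorem is the quantum counterpart of the monotonicity used in [1].

**Theorem 3.** For an erasure-ordered Pauli source, every $n$, every function $f$ and every $t\in(0,1)$,
$$
\bar H_{1-t}\big(f(X^n)\big|E^n\big)\le n\,\bar H_{1-t}(X|E).
$$

*Proof.* Fix $u\in\mathcal U^n$ and a nonempty set $S\subseteq\mathcal X^n$. Let $p=P(\cdot|u)$, $\tau=\operatorname{diag}(p)$ and $a=\sum_vp(v)^{1+t}$. We claim that
$$
\operatorname{Tr}\Big(\sum_{x\in S}\psi_{u,x}\Big)^{1-t}\tau^t\le a\,|S|.\tag{3}
$$

Let $\Psi$ be the matrix with columns $|\psi_{u,x}\rangle$, $x\in S$. Put $G=\Psi^\dagger\Psi$ and $G'=a^{-1}\Psi^\dagger\tau^t\Psi$. These matrices are positive semidefinite, with entries
$$
G(x,x')=\widehat p(x'-x),\qquad G'(x,x')=\widehat{p^{[t]}}(x'-x).
$$
In particular, $\operatorname{Tr}G'=|S|$.

Let $G'_{\mathsf D}$ be obtained from $G'$ by deleting the entries with $x'-x\notin\mathsf D$. It is the block-diagonal part of $G'$ with respect to the cosets of $\mathsf D$. Thus it is positive semidefinite and has trace $|S|$. By (2),
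$$G=\mathbb E\,G'_{\mathsf D}.$$

Let $\epsilon>0$. The function $y\mapsto(y+\epsilon)^{-t}$ is operator convex on $[0,\infty)$, so
$$
\begin{aligned}
\operatorname{Tr}(G+\epsilon)^{-t}G'
&\le\mathbb E\operatorname{Tr}(G'_{\mathsf D}+\epsilon)^{-t}G'\\
&=\mathbb E\operatorname{Tr}(G'_{\mathsf D}+\epsilon)^{-t}G'_{\mathsf D}\\
&\le\mathbb E\operatorname{Tr}(G'_{\mathsf D})^{1-t}\le|S|.
\end{aligned}
$$
The equality holds because $(G'_{\mathsf D}+\epsilon)^{-t}$ is block diagonal. The last step uses $y^{1-t}\le(1-t)y+t$.

As $\epsilon\downarrow0$,
$$\Psi(G+\epsilon)^{-t}\Psi^\dagger=\Psi\Psi^\dagger(\Psi\Psi^\dagger+\epsilon)^{-t}\longrightarrow(\Psi\Psi^\dagger)^{1-t}.$$
Taking the trace against $\tau^t$ proves (3).

Both $\rho_z$ and $\sigma$ are block diagonal in $u$. Applying (3) to each block and each bin $S_z$ gives
$$
\sum_z\operatorname{Tr}\rho_z^{1-t}\sigma^t\le N^{t-1}\sum_z|S_z|\sum_uP(u)\sum_vP(v|u)^{1+t}=2^{nt\bar H_{1-t}(X|E)},\tag{4}
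$$
where the equality is Proposition 2. This is the assertion. ∎

## IV. Reliability Function

### A. Problem and Main Results

Define the critical rate $R_{\rm cr}=\kappa-E_0'(\frac12)$.

**Theorem 4.** For every Pauli source and every $R>0$ with $R_{\rm cr}\le R<H(X|E)$,
$$
E_{\rm rel}(R)=\max_{0\le\lambda\le1/2}\lambda\Big(\kappa-R-\widetilde H_{\frac1{1+\lambda},1}(V|U)\Big).
$$
Every two-universal family attains this exponent.

For a qubit Pauli source, let $B=2\sum_u\sqrt{P(u,0)P(u,1)}$ be the Bhattacharyya parameter of the phase error.

**Theorem 5.** Consider a qubit Pauli source with $B>0$. For every fixed $M=2^\ell\ge2$,
$$
\lim_{n\to\infty}-\frac1n\log\min_f\Delta(f)=\frac{M}{2(M-1)}\log\frac1B .
$$
Moreover,
$$\lim_{R\downarrow0}\underline E_{\rm rel}(R)=\lim_{R\downarrow0}\overline E_{\rm rel}(R)=\frac12\log\frac1B.$$

For example, suppose that the phase errors have probability $0.11$ and are independent of $U$. The zero-rate exponent is then about $0.338$, whereas the formula of Theorem 4 gives about $0.188$ at rate zero.

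**Corollary 6 (BB84).** Fix $0<Q<\frac12$. Consider all states on $A\,A'E$, with $A$ a qubit, for which some binary measurement on $A'$ predicts the conjugate-basis outcome on $A$ with error probability at most $Q$. Let $X$ be the computational-basis outcome on $A$. Let $R$ be as in Theorem 4 for the qubit source with trivial $U$ and $P_V(1)=Q$. The worst best-case error exponent over these states is
$$
\max_{0\le\lambda\le1/2}\lambda\big(1-R-h_{\frac1{1+\lambda}}(Q)\big).
$$

*Proof.* The Pauli source in the statement arises from such a state, so Theorem 4 gives the upper bound.

For any admissible state, let $X'$ be the conjugate-basis outcome. The uncertainty relation of [17] states that $H^*_\alpha(X|E)+H^*_\beta(X'|A')\ge1$ when $1/\alpha+1/\beta=2$. By data processing, $H^*_\beta(X'|A')\le h_\beta(Q)$. Lemma 1 with $\alpha=1/(1-\lambda)$ and $\beta=1/(1+\lambda)$ gives the lower bound. ∎

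### B. Proof of the Achievability Part

For Theorem 4, combine Lemma 1 with Proposition 2.

For Theorem 5, we first rewrite the error. Let $g_z(x)=M\mathbf 1\{f(x)=z\}-1$, and expand
$$g_z(x)=\sum_c\widehat g_z(c)(-1)^{c\cdot x}.$$
Let $T_c$ be the shift $|u,v\rangle\mapsto|u,v+c\rangle$, and put $G_z=\sum_c\widehat g_z(c)T_c$. The eigenvalues of $G_z$ are the values of $g_z$. Comparing matrix entries gives
$$
\rho_z-\frac\sigma M=\frac1M\sqrt\sigma\,G_z\sqrt\sigma .\tag{5}
$$
We also have
$$
\big\|\sqrt\sigma\,T_c\sqrt\sigma\big\|_1=\sum_{u,v}\sqrt{P(u,v)P(u,v+c)}=B^{|c|}.\tag{6}
$$

Let $f(x)=Lx$, where $L$ generates a binary linear code $\mathcal C$ of size $M$. Then $G_z=\sum_{c\in\mathcal C\setminus\{0\}}\pm T_c$, and hence
$$
\Delta(f)\le\frac12\sum_{c\in\mathcal C\setminus\{0\}}B^{|c|}.
$$
For fixed $M$, take the simplex code repeated $\lfloor n/(M-1)\rfloor$ times and padded with zeros. Its nonzero words have weight $\frac M2\lfloor n/(M-1)\rfloor$, which gives the stated exponent.

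For positive rates, the Gilbert–Varshamov bound gives $\underline E_{\rm rel}(R)\ge\delta\log\frac1B-R$ whenever $\delta<\frac12$ and $R<1-h(\delta)$. Let $R\downarrow0$ and then $\delta\uparrow\frac12$.

### C. Proof of the Optimality Part

Both converses follow from finite-length bounds. Let $\mathcal L(u)$ consist of the $\lceil N/M\rceil$ most likely values of $V^n$ given $U^n=u$.

**Proposition 7.** Every $f:\mathcal X^n\to\{1,\dots,M\}$ satisfies
$$
\Delta(f)\ge\Pr\big[V^n\notin\mathcal L(U^n)\big].\tag{7}
$$
For a qubit Pauli source and $M\ge2$, it also satisfies
$$
\Delta(f)\ge\frac12B^{\frac{nM}{2(M-1)}}.\tag{8}
$$

*Proof.* Let $\Pi_z$ be the support projector of $\rho_z$. Using these projectors as a test gives
$$\Delta(f)\ge1-\frac1M\sum_z\operatorname{Tr}\sigma\Pi_z.$$
Let $\varphi_u(j)$ be the sum of the $j$ largest values of $P(\cdot|u)$, extended linearly between integers. This function is concave and nondecreasing. In each block $u$, the projector $\Pi_z$ has rank at most $|S_z|$. Therefore
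$$
\frac1M\sum_z\operatorname{Tr}\sigma\Pi_z\le\sum_uP(u)\frac1M\sum_z\varphi_u(|S_z|)\le\sum_uP(u)\,\varphi_u(N/M),
$$
which proves (7).

For (8), test (5) against $G_z$, whose operator norm is at most $M-1$. By the identity in (6),
$$
\operatorname{Tr}\sqrt\sigma\,G_z\sqrt\sigma\,G_z=\sum_c\widehat g_z(c)^2B^{|c|}.
$$
Consequently,
$$
\Delta(f)\ge\frac12\sum_c\mu(c)B^{|c|},\qquad\text{where}\quad\mu(c)=\frac{\sum_z\widehat g_z(c)^2}{M(M-1)}.
$$
Since $\sum_zg_z(x)^2=M(M-1)$ for every $x$, Parseval's identity shows that $\mu$ is a probability distribution. For each coordinate $i$, with $x$ uniform,
$$
\sum_z\sum_{c:\,c_i=1}\widehat g_z(c)^2=\frac14\sum_z\mathbb E\big(g_z(x)-g_z(x+e_i)\big)^2
=\frac{M^2}2\Pr[f(x)\ne f(x+e_i)]\le\frac{M^2}2 .
$$
Thus the mean of $|c|$ under $\mu$ is at most $nM/(2(M-1))$. As $B\le1$, Jensen's inequality yields (8). ∎

Inequality (8) completes the proof of Theorem 5.

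To finish Theorem 4, put $r=\kappa-R$. By assumption, $E_0'(0)<r\le E_0'(\frac12)$. Hence $E_0'$ is strictly increasing, and $E_0'(\lambda)=r$ for some $\lambda\in(0,\frac12]$.

Take $\lambda'>\lambda$ and $Q=Q_{\lambda'}$. By (1), $H(V|U)_Q>r$. The lists $\mathcal L(u)$ have at most $2^{nr}+1$ elements, so the event in (7) has $Q^{\times n}$-probability tending to one. For any $\delta>0$, so does the event
$$\log\frac{Q^{\times n}}{P^{\times n}}\le n\big(D(Q\|P)+\delta\big).$$
Changing the measure on the intersection of the two events gives $\overline E_{\rm rel}(R)\le D(Q\|P)+\delta$. Letting $\delta\downarrow0$ and $\lambda'\downarrow\lambda$, we obtain from (1) that
$$\overline E_{\rm rel}(R)\le\lambda r-E_0(\lambda).$$
This matches the achievability part.

## V. Strong Converse Exponent

### A. Problem and Main Results

For a Pauli source, define the Petz and sandwiched formulas
$$
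\begin{aligned}
E_{\rm P}(R)&=\sup_{0<t<1}t\Big(R-\kappa+\widetilde H_{1+t,1+t}(V|U)\Big),\\
E_{\rm S}(R)&=\sup_{0<t<1}t\Big(R-\kappa+\widetilde H_{\frac1{1-t},1}(V|U)\Big).
\end{aligned}
$$
By Lemma 1 and Proposition 2, every two-universal family has strong converse exponent $E_{\rm P}(R)$. A converse through the sandwiched entropy, as in [7], [9], gives the left inequality in
$$
E_{\rm S}(R)\le\underline E_{\rm sc}(R)\le\overline E_{\rm sc}(R)\le E_{\rm P}(R).\tag{9}
$$
Its short proof is included in Section V-C. We show that each end of (9) is attained.

**Theorem 8.** For every erasure-ordered Pauli source, in particular every qubit Pauli source, and every $R>0$,
$$E_{\rm sc}(R)=E_{\rm P}(R).$$

**Theorem 9.** Let $q=k=2$, let $U$ be trivial, and let
$$
P_V(0,0)=P_V(0,1)=\tfrac3{10},\qquad P_V(1,0)=\tfrac25,\qquad P_V(1,1)=0 .
$$
For $\theta\in(\frac25,\frac12]$ and $R=1+\theta-h(\theta)$,
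$$
E_{\rm sc}(R)=E_{\rm S}(R)=d\big(\theta\big\|\tfrac25\big)<E_{\rm P}(R).
$$
These rates fill the interval $(H(X|E),\frac12]$, and linear hash functions attain the exponent.

At $R=\frac12$, the optimal exponent is about $0.029$, whereas two-universal hashing gives about $0.056$.

For the last result, fix $p\in(0,\frac12)$ and let $q=2^j$. Consider two sources with uniform $X$ and a qubit $E$:
$$
\begin{aligned}
\mathsf A_q:&\quad x\in\mathbb Z_2^j,&|\psi_x\rangle&=\sqrt{1-p}\,|0\rangle+(-1)^{x_1}\sqrt p\,|1\rangle,\\
\mathsf B_q:&\quad x\in\mathbb Z_q,&|\psi_x\rangle&=\sqrt{1-p}\,|0\rangle+e^{2\pi ix/q}\sqrt p\,|1\rangle .
\end{aligned}
$$
Both are Pauli sources, and they have the same functions $E_{\rm P}$ and $E_{\rm S}$.

**Theorem 10.** Let $\mathbb D$ be any divergence that obeys data processing. The two sources have the same values of
$$\mathbb D(\rho_{XE}\|I\otimes\rho_E)\qquad\text{and}\qquad\inf_{\omega_E}\mathbb D(\rho_{XE}\|I\otimes\omega_E),$$
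and so do their tensor powers. Nevertheless, for every $R>0$,
$$
E_{\rm sc}^{\mathsf A_q}(R)=E_{\rm P}(R),\qquad
\overline E_{\rm sc}^{\,\mathsf B_q}(R)\le E_{\rm S}(R)+\frac{\log q}{q-1}.
$$
For each fixed $r\in(0,h(p))$ and all large $q$, the second bound is strictly smaller than $E_{\rm P}(R)$ at $R=\log q-r$.

### B. Proof of the Achievability Part

For Theorem 8, achievability is Lemma 1. The other two theorems use the following description of linear hashing.

Let $U$ be trivial, let $C$ be a subgroup of $\mathcal X^n$, and let $f$ be the quotient map, so that $M=N/|C|$. Let $[v]$ be the class of all $v'$ with $v'\cdot c=v\cdot c$ for every $c\in C$, and let $\Pi_{[v]}$ project onto its span. Orthogonality of characters gives, for any $x\in S_z$,
$$
M\rho_z=\sum_{[v]}\Pi_{[v]}\,\psi_x\,\Pi_{[v]}.\tag{10}
$$
The block $[v]$ has rank one and trace $P([v])$. After normalization, its fidelity with the corresponding block of $\sigma$ is $\sum_{v'\in[v]}\big(P(v')/P([v])\big)^2$. Applying Lemma 11(4) to each block, we get
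$$
1-\Delta(f)\ge\frac12\sum_v\frac{P(v)^2}{P([v])}.\tag{11}
$$

*Achievability in Theorem 9.* Put $\eta=\frac25$ and $d=d(\theta\|\eta)$. Write $v=(a,b)$ with $a,b\in\mathbb Z_2^n$. On the support of $P$,
$$
P(a,b)=\pi(a)\,2^{-(n-|a|)},\qquad \pi(a)=\eta^{|a|}(1-\eta)^{n-|a|}.
$$
Set
$$
w=\lceil\theta n\rceil,\qquad \ell=2n-\lceil nR\rceil,\qquad \ell_1=\lceil nh(\theta)\rceil+3,\qquad \ell_2=\ell-\ell_1 .
$$
Then $\ell_2=n(1-\theta)+O(1)$.

Draw independent uniform binary matrices $L_1$ of size $\ell_1\times n$ and $L_2$ of size $\ell_2\times2n$. Let $C$ be any subspace of dimension $\ell$ that contains the rows of $(L_1,0)$ and of $L_2$. The quotient map has $2^{\lceil nR\rceil}$ values. Every $v'=(a',b')\in[v]$ satisfies $L_1a'=L_1a$ and $L_2v'=L_2v$.

Fix $v$ in the support with $|a|=w$. Up to constant factors,
$$
\pi(a)\asymp2^{-n(h(\theta)+d)},\qquad P(v)\asymp2^{-\ell-nd}.
$$
Since $\theta\le\frac12$, at most $2^{nh(\theta)}$ words $a'$ have $|a'|<w$. With probability at least $\frac78$, none of them satisfies $L_1a'=L_1a$.

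The expected $P$-mass of the elements of $[v]$ with $|a'|\ge w$ is at most
$$
P(v)+2^{-\ell_2}\pi(a)+2^{-\ell}\sum_{|a'|\ge w}\pi(a').
$$
The three terms correspond to $v'=v$, to $a'=a$ with $v'\neq v$, and to $a'\ne a$. The last sum is at most $2^{-nd}$ by the Chernoff bound, so each term is $O(P(v))$.

By Markov's inequality, $P([v])\le c\,P(v)$ with probability at least $\frac12$, for a constant $c$ independent of $n$ and $v$. Averaging (11) over $L_1$ and $L_2$ gives
$$
1-\Delta_n(R)\ge\frac1{4c}\sum_{|a|=w}\pi(a)=2^{-nd-O(\log n)}.
$$
Hence $\overline E_{\rm sc}(R)\le d$.

*Achievability for $\mathsf B_q$.* Put $m=q-1$. On a block of $m$ letters, let $g$ be the quotient by the subgroup generated by $(1,\dots,1)$. It has $q^{m-1}$ values.

The vectors $v\in\{0,1\}^m$ have weights $0,\dots,m$, which are distinct modulo $q$. So the classes in (10) are the sets of constant weight. On the class of weight $w$, the operator $\sigma$ is the scalar $p_w=p^w(1-p)^{m-w}$. With $\gamma=1/(1-t)$, it follows that
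$$
\begin{aligned}
\sum_z\operatorname{Tr}\rho_z^{1-t}\sigma^t
&=q^{(m-1)t}\sum_w\Big(\binom mwp_w^{\gamma}\Big)^{1-t}\\
&\ge q^{(m-1)t}\Big(\sum_w\binom mwp_w^{\gamma}\Big)^{1-t}
=q^{(m-1)t}\,2^{-mt\,h_\gamma(p)}.
\end{aligned}
$$
That is,
$$\bar H_{1-t}\big(g(X^m)\big|E^m\big)\ge(m-1)\log q-m\,h_\gamma(p).$$

Apply $g$ to $\lfloor n/m\rfloor$ blocks, ignore the remaining letters, and hash the result with a two-universal family. Lemma 1, applied to the block source, gives
$$
\overline E_{\rm sc}^{\,\mathsf B_q}(R)\le\sup_{0<t<1}t\Big(R-\log q+h_\gamma(p)+\frac{\log q}m\Big)\le E_{\rm S}(R)+\frac{\log q}{q-1}.
$$

### C. Proof of the Optimality Part

By Lemma 11(1), every $f$ and every $t\in(0,1)$ satisfy
$$
1-\Delta(f)\le M^{-t}\sum_z\operatorname{Tr}\rho_z^{1-t}\sigma^t.\tag{12}
$$

*Proof of Theorem 8.* Substituting (4) into (12), and using Proposition 2, we obtain
$$
1-\Delta(f)\le2^{-t\left(\log M-n\kappa+n\widetilde H_{1+t,1+t}(V|U)\right)}
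$$
for every $n$ and $f$. Optimizing over $t$ completes the proof. ∎

*Proof of the left inequality in (9).* Put $s=1-t$, and let $\rho^x$ denote the adversary's state for $x\in\mathcal X^n$. By Lemma 11(2) and (3),
$$
\begin{aligned}
\sum_z\operatorname{Tr}\rho_z^s\sigma^t
&\le\sum_z\operatorname{Tr}\big(\sigma^{\frac t{2s}}\rho_z\sigma^{\frac t{2s}}\big)^s\\
&\le\sum_x\operatorname{Tr}\big(N^{-1}\sigma^{\frac t{2s}}\rho^x\sigma^{\frac t{2s}}\big)^s
=N^t\sum_u\Big(\sum_vP(u,v)^{1/s}\Big)^s .
\end{aligned}
$$
The last expression equals $2^{nt(\kappa-\widetilde H_{1/s,1}(V|U))}$. Now apply (12). ∎

*Proof of Theorem 9.* It remains to evaluate $E_{\rm S}$ and compare it with $E_{\rm P}$. Gibbs' inequality gives
$$
t\,H_{\frac1{1-t}}(V)=\min_Q\big\{D(Q\|P_V)+tH(Q)\big\},
$$
with minimizer proportional to $P_V^{1/(1-t)}$.

Take $Q=(\frac{1-\theta}2,\frac{1-\theta}2,\theta,0)$. Then $D(Q\|P_V)=d$ and $H(Q)=h(\theta)+1-\theta=2-R$. Therefore
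$$t\big(R-2+H_{1/(1-t)}(V)\big)\le d\qquad\text{for all }t\in(0,1).$$
Equality holds when $(4/3)^{1/(1-t)}=2\theta/(1-\theta)$. This equation has a solution $t\in(0,1)$, because $\theta>\frac25$. Thus $E_{\rm S}(R)=d$, and (9) together with the achievability part gives $E_{\rm sc}(R)=d$.

At the same $t$ we have $H_{1+t}(V)>H_{1/(1-t)}(V)$, since $1+t<1/(1-t)$ and $P_V$ is not uniform on its support. Hence $E_{\rm P}(R)>d$.

Finally, $1+\theta-h(\theta)$ increases from $H(X|E)$ to $\frac12$ as $\theta$ runs from $\frac25$ to $\frac12$. ∎

*Proof of Theorem 10.* Identify the two alphabets by any bijection. A phase gate on $E$, controlled by $x$, maps one state $\rho_{XE}$ to the other. This unitary commutes with $I\otimes\omega_E$ for every diagonal $\omega_E$, including $\rho_E$.

For either source, consider a uniformly random translation of $X$ together with the corresponding phase gate on $E$. This channel fixes $\rho_{XE}$ and maps $I\otimes\omega_E$ to $I\otimes\operatorname{diag}(\omega_E)$. By data processing, the infimum over $\omega_E$ can be restricted to diagonal states. This proves the first assertion, and the same argument applies to tensor powers.

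The source $\mathsf A_q$ is erasure-ordered: in (2), take $\mathsf D$ to be either the whole group or $\{y:y_1=0\}$. So Theorem 8 gives its exponent. The bound for $\mathsf B_q$ was proved in Section V-B.

At $R=\log q-r$, the two formulas do not depend on $q$:
$$
E_{\rm S}=\max_{0\le t\le1}t\big(h_{1/(1-t)}(p)-r\big),\qquad E_{\rm P}=\max_{0\le t\le1}t\big(h_{1+t}(p)-r\big).
$$
Since $r<h(p)$, the first maximum is attained at some $t>0$. There $h_{1+t}(p)>h_{1/(1-t)}(p)$, so $E_{\rm P}>E_{\rm S}$. This gap exceeds $(\log q)/(q-1)$ for all large $q$. ∎

## VI. Conclusion and Discussion

For qubit Pauli attacks, we have determined the trace-distance exponents of the best hash function at rate zero and at all rates from the critical rate upward. Above the critical rate, two-universal hashing cannot be improved. The high-rate and strong converse formulas are values of the two-parameter entropy of the phase error given the bit error.

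Beyond qubits, the two regimes behave differently. The reliability formula persists for all Pauli sources, while the strong converse exponent can equal either the Petz or the sandwiched formula. By Theorem 10, a general answer must use more than the conditional entropies of the source. It must reflect how the adversary's states overlap with one another.

Finding such an answer remains open, as does the reliability function at intermediate rates. Our converse (7) relies on the purity of the states $\psi_{u,x}$, so it does not extend directly to arbitrary mixed side information.

## Appendix: Miscellaneous Lemmas

**Lemma 11.** Let $A,A'\ge0$ and $s\in(0,1)$.

1. ([18]) $\frac12\big(\operatorname{Tr}A+\operatorname{Tr}A'-\|A-A'\|_1\big)\le\operatorname{Tr}A^sA'^{\,1-s}$.
2. (Araki–Lieb–Thirring [19]) $\operatorname{Tr}A'^{\,s}A^sA'^{\,s}\le\operatorname{Tr}(A'AA')^s$.
3. (Rotfel'd [19]) $\operatorname{Tr}(A+A')^s\le\operatorname{Tr}A^s+\operatorname{Tr}A'^{\,s}$.
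4. ([20]) For a pure state $\phi$ and a state $\tau$ with $F=\langle\phi|\tau|\phi\rangle$, we have $\frac12\|\phi-\tau\|_1\le\sqrt{1-F}\le1-\frac F2$.
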